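\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eqr}[1]{(\ref{#1})}

\title[Killing fields and the Arnold-Thom conjecture]
{Killing fields and the Arnold-Thom conjecture for the arrival time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Colding and Minicozzi that the
Arnold-Thom gradient conjecture holds for $C^2$ solutions of the arrival time
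equation.

The spiraling of a flow line is measured by an exact solution of the linearized
equation. A Liouville theorem and the maximum principle show that this solution
vanishes to order greater than two. The proof is local and relies only on
classical parabolic estimates.
\end{abstract}

\maketitle

\section{Introduction}

A gradient flow line of an analytic function converges as soon as it has a limit
point. This is a theorem of {\L}ojasiewicz, \cite{Lo}. Thom, \cite{T},
conjectured that the secants through the limit converge as well, and this was
proven by Kurdyka, Mostowski and Parusi\'nski, \cite{KMP}. The stronger assertion
that the unit tangents converge is known as the \emph{Arnold-Thom conjecture};
see \cite{A}.

All three statements are false for general smooth functions. Colding and
Minicozzi, \cite{CM4}, discovered that they nevertheless hold for $C^2$ solutions
of the \emph{arrival time equation}
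\begin{align}\label{e:arrival}
  |\nabla u| \, \dv \left( \frac{\nabla u}{|\nabla u|} \right) = -1 \, ,
\end{align}
although these need not be $C^3$, \cite{S}. We will give a short proof of their
theorem, in the following local form:

\begin{Thm}\label{t:main}
Let $u$ be a $C^2$ function on an open set $\Omega \subset \RR^{n+1}$ that
satisfies \eqr{e:arrival} wherever $\nabla u \ne 0$. If a nonconstant gradient
flow line $\gamma : [0,\infty) \to \Omega$ has a limit point in $\Omega$ as
$t \to \infty$, then $\gamma$ converges to this point and
$\lim_{t\to\infty} \frac{\gamma'(t)}{|\gamma'(t)|}$ exists.
\end{Thm}

Equation \eqr{e:arrival} says that the level sets of $u$ move by mean curvature,
with $u$ as the time; see \cite{ChGG}, \cite{ES}. In \cite{CM4}, $u$ is the
arrival time of a compact domain with smooth mean convex boundary. There
$\nabla u \ne 0$ on the boundary, where the flow is smooth. Limit points are
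critical and hence interior, so Theorem \ref{t:main} contains the main theorem of
\cite{CM4}.

\vskip2mm
The proof in \cite{CM4} starts from the {\L}ojasiewicz inequalities of \cite{CM1},
which give a rate of convergence of the rescaled flow to a cylinder. The rate is
too slow to control the tangents, because of quadratic polynomials in the kernel
of the linearized operator. These are then separated from the rest of the
solution by frequency estimates for approximate eigenfunctions. Lee and Zhu,
\cite{LZ}, building on \cite{CM4}, removed the $C^2$ assumption at neck
singularities and, thus, for surfaces. Sun, Wang and Xue, \cite{SWX}, have since
described the asymptotics at cylindrical singularities in detail. Their results
give exponential convergence wherever the singular set is a submanifold of the
same dimension as the axis, as it is when $u$ is $C^2$. None of these results is
used below.

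\vskip2mm
The idea here is to estimate not $u$, but its derivative $\phi$ along a rotation
about the axis of the cylinder. The function $\phi$ controls the angular speed of
a flow line. It solves the linearized equation exactly, so there are no nonlinear
errors and no a priori rate is needed. It also vanishes on the critical set. The
quadratic polynomials in the axis variables do not vanish there, so they never
appear. The only other modes of order at most two come from translating and
tilting the axis, and these can be subtracted using exact solutions. It follows
that $\phi$ vanishes to order greater than two, which makes the angular speed
integrable.

\vskip2mm
The closest precedent for this argument is the neck improvement theorem of Brendle
and Choi, \cite{BC1}, \cite{BC2}, extended to general cylinders by Du and Zhu,
\cite{DZ}. From it we take the use of rotation fields, the reduction to the heat
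equation by spherical harmonics, and the removal of the first harmonics by moving
the axis. Removing integrable Jacobi fields goes back to Allard and Almgren,
\cite{AA}, and ruling out concentration along an axis to Simon, \cite{Si1}.
Deriving an estimate from a Liouville theorem, after subtracting a best
approximation at each scale, follows Simon, \cite{Si2}, and Serra, \cite{Se}.

\section{The critical set and the {\L}ojasiewicz theorem}\label{s:critical}

This section describes $u$ near a critical point and shows that flow lines
converge. These facts are known, \cite{CM2}, \cite{CM3}, \cite{CM4}, \cite{G}.
When $u$ is assumed to be $C^2$ they need only calculus, so we include the proofs.

Let $B_r$ be the closed ball of radius $r$ about $0$. Where $\nabla u \neq 0$, set
$\nn = \frac{\nabla u}{|\nabla u|}$ and write \eqr{e:arrival} as
\begin{align}\label{e:arrival2}
  \Delta u - \Hess_u (\nn , \nn) = -1 \, .
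\end{align}
This equation is invariant under rigid motions, adding constants, and the
rescalings
\begin{align}
  u_r (X) = r^{-2} \, u (r X) \, .
\end{align}
Each of these operations takes flow lines to flow lines.

\begin{Lem}\label{l:structure}
Let $u$ be as in Theorem \ref{t:main} and let $X_\infty \in \Omega$ be a critical
point that is a limit of regular points. After a rigid motion, adding a constant
and rescaling, we have $X_\infty = 0$, $B_1 \subset \Omega$, and the following
hold for some $m \in \{1, \dots , n\}$. Here $k = n-m$ and
$X = (x,y) \in \RR^{m+1} \times \RR^k$.
\begin{enumerate}
\item The second order Taylor polynomial of $u$ at $0$ is
$q = - \frac{|x|^2}{2m}$. Thus $u_r \to q$ in $C^2$ on compact sets as $r \to 0$.
\item In $B_1$, the critical set $\cS$ is a $C^1$ graph $x = \sigma (y)$ with
$\sigma (0) = 0$ and $d\sigma (0) = 0$.
\item In $B_1$, we have $u \leq 0$, and $\rho = \sqrt{-2m \, u}$ satisfies
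\begin{align}\label{e:loj}
  \tfrac{1}{2} \, |x - \sigma (y)| \leq \rho \leq 2 \, |x - \sigma (y)|
  \leq 4m \, |\nabla u| \, .
\end{align}
\end{enumerate}
\end{Lem}

\begin{proof}
Arrange that $X_\infty = 0$ and $u(0) = 0$, and let $Q = \Hess_u (0)$. Since
\eqr{e:arrival2} holds at points tending to $0$, we have $Q \ne 0$. Let $e$ be a
unit eigenvector of $Q$ with eigenvalue $\kappa \ne 0$. Then
$\nabla u (se) = s \kappa \, e + o(s)$, and letting $s \to 0$ in \eqr{e:arrival2}
gives $\tr Q - \kappa = -1$. Hence all nonzero eigenvalues are equal. If $Q$ has
rank $m+1$, then $m \kappa = -1$, so $m \geq 1$. After a rotation, this is (1).

By the implicit function theorem, the set $\{ \nabla_x u = 0 \}$ is, near $0$, a
$C^1$ graph $x = \sigma (y)$ with $\sigma(0)=0$ and $d\sigma (0) = 0$. At a regular
point of this graph, $\nn$ would lie in $\{0\} \times \RR^k$. The left side of
\eqr{e:arrival2} would then be close to $\tr Q = -1 - \frac{1}{m}$, which is
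impossible. So, near $0$, the graph is the critical set and $u = 0$ on it.

Finally, near $0$ we have $- \frac{2}{m} \leq \Hess_u (e,e) \leq - \frac{1}{2m}$
for all unit vectors $e \in \RR^{m+1} \times \{0\}$. Integrating along the segment
from $(\sigma (y) , y)$ to $(x,y)$, whose length we call $d$, gives
$\frac{d^2}{4m} \leq -u \leq \frac{d^2}{m}$ and $|\nabla u| \geq \frac{d}{2m}$.
Thus (2) and (3) hold near $0$, and in $B_1$ after rescaling.
\end{proof}

Now let $\gamma$ be as in Theorem \ref{t:main}, with $\gamma' = \pm \nabla u$ and
limit point $X_\infty$. Since $\nabla u$ is $C^1$ and $\gamma$ is nonconstant,
$\nabla u \ne 0$ along $\gamma$. Thus $u \circ \gamma$ is strictly monotone and
tends to $u(X_\infty)$. By continuous dependence on initial data, $u$ is constant
on the flow line through $X_\infty$, so $X_\infty$ is critical. Therefore Lemma
\ref{l:structure} applies. It shows that $X_\infty$ is a local maximum, which
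forces $\gamma' = \nabla u$.

From here on, $u$ is normalized as in Lemma \ref{l:structure}. The next lemma
shows that $\gamma$ converges, and that it stays outside a cone around the
\emph{axis} $\{ x = 0 \}$.

\begin{Lem}\label{l:flow}
Write $\gamma (t) = (x(t) , y(t))$. For all large $t$,
\begin{align}
  |\gamma (t)| \leq C \, \e^{ - \frac{t}{16m} }
  \quad \text{and} \quad
  |\gamma (t)| \leq 9 \, |x(t)| \, .
\end{align}
\end{Lem}

\begin{proof}
As long as $\gamma$ is in $B_1$, \eqr{e:loj} gives
\begin{align}\label{e:rhoprime}
  (\rho \circ \gamma)' = - \frac{m \, |\nabla u|^2}{\rho}
  \leq - \frac{|\gamma'|}{4} \leq - \frac{\rho}{16m} \, .
\end{align}
Since $0$ is a limit point, there is a time when $|\gamma| + 4 \rho (\gamma) < 1$.
By \eqr{e:rhoprime}, from then on $\gamma$ stays in $B_1$, and its length after
time $t$ is at most $4 \rho (\gamma (t))$. It follows that $\gamma \to 0$ and
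$|\gamma| \leq 4 \rho (\gamma)$. The first claim now follows from
\eqr{e:rhoprime}. The second follows from
$|\gamma| \leq 8 \, |x - \sigma (y)| \leq 8 \, |x| + o (|\gamma|)$.
\end{proof}

\section{Reducing Theorem \ref{t:main} to an estimate for the linearized equation}

In this section, we state the main estimate and deduce Theorem \ref{t:main} from
it.

\subsection{Jacobi functions}

Near a regular point, the level sets of $u$ are the graphs of a $C^2$ solution of
graphical mean curvature flow, which is locally uniformly parabolic. By Schauder
theory, $u$ is smooth off $\cS$. The linearization of \eqr{e:arrival2} there is
\begin{align}\label{e:L}
  L \phi = \Delta \phi - \Hess_\phi (\nn , \nn)
  - \frac{2}{|\nabla u|} \, \Hess_u (\nn , \nabla^T \phi) \, ,
\end{align}
where $\nabla^T \phi = \nabla \phi - \langle \nabla \phi , \nn \rangle \, \nn$ is
the part of the gradient tangent to the level set.

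We call $\phi \in C^1 (B_1)$ a \emph{Jacobi function} for $u$ if
\begin{align}
  \phi = 0 \text{ on } \cS \, , \quad \text{and} \quad
  \phi \text{ is smooth with } L \phi = 0 \text{ off } \cS \, .
\end{align}
In this case, $X \mapsto \phi (rX)$ is a Jacobi function for $u_r$ on $B_{1/r}$.

If $K$ is a Killing field on $\RR^{n+1}$, then
$K(u) = \langle K , \nabla u \rangle$ is a Jacobi function. Indeed, it is $C^1$
and vanishes on $\cS$. Composing $u$ with the flow of $K$ gives a family of
solutions of \eqr{e:arrival2}, and differentiating this family gives
$L \, K(u) = 0$ off $\cS$.

\subsection{Reduction}

Fix an exponent $\mu$ with
\begin{align}\label{e:mu}
  2 < \mu < \min \left\{ 3 , \, 2 + \tfrac{2}{m} \right\} \, .
\end{align}
The following estimate will be proven in Section \ref{s:estimate}.

\begin{Thm}\label{t:decay}
If $\phi$ is a Jacobi function and $\phi = o (|X|^2)$ as $X \to 0$, then
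$|\phi| \leq C \, |X|^{\mu}$ for some constant $C$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{t:main} assuming Theorem \ref{t:decay}]
Lemma \ref{l:flow} gives $\gamma \to 0$. By (1) in Lemma \ref{l:structure},
\begin{align}\label{e:gradu}
  \nabla u = - \tfrac{1}{m} \, (x , 0) + o (|X|) \, .
\end{align}
The rotations of the factor $\RR^{m+1}$ give the Jacobi functions
$\phi_{ab} = x_a \, \partial_{x_b} u - x_b \, \partial_{x_a} u$, and
$\phi_{ab} = o(|X|^2)$ by \eqr{e:gradu}. Hence $|\phi_{ab}| \leq C \, |X|^\mu$ by
Theorem \ref{t:decay}.

For $t$ large, set $\theta (t) = \frac{x(t)}{|x(t)|}$. Since $x' = \nabla_x u$,
Lemma \ref{l:flow} gives
\begin{align}
  |\theta'| = \frac{1}{|x|^2} \Big( \sum_{a<b} \phi_{ab}^2 (\gamma) \Big)^{\frac12}
  \leq C \, |\gamma|^{\mu - 2} \leq C \, \e^{ - \frac{(\mu - 2) \, t}{16m} } \, .
\end{align}
This is integrable, so $\theta$ has a limit $\theta_\infty$. Finally,
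\eqr{e:gradu} and $|\gamma| \leq 9 \, |x|$ give
$\gamma' = - \frac{|x|}{m} \, \big( (\theta , 0) + o(1) \big)$. Therefore
$\frac{\gamma'}{|\gamma'|} \to - (\theta_\infty , 0)$.
\end{proof}

\section{Blowups of Jacobi functions}

We show next that every blowup of Jacobi functions with growth of order at most
$\mu$ comes from a Killing field. Let $\cK$ be the vector space of Killing fields
\begin{align}
  K_{\xi , M} (x,y) = (\xi + M y , \, - M^T x) \, ,
\end{align}
where $\xi \in \RR^{m+1}$ and $M : \RR^k \to \RR^{m+1}$ is linear. These translate
and tilt the axis, and
\begin{align}\label{e:Kq}
  K_{\xi , M} (q) = - \tfrac{1}{m} \, \langle x , \xi + My \rangle \, .
\end{align}

\begin{Pro}\label{p:blowup}
Suppose that $r_j \to 0$ and that $\phi_j$ is a Jacobi function for
$u_j = u_{r_j}$ on $B_{1/r_j}$ with $|\phi_j| \leq C \, (1 + |X|)^\mu$, where $C$
does not depend on $j$. Then a subsequence converges, uniformly on compact subsets
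of $\RR^{n+1}$, to $K(q)$ for some $K \in \cK$.
\end{Pro}

\subsection{A Liouville theorem}

Let $L_q$ be the operator \eqr{e:L} with $q$ in place of $u$. Write $x = s \theta$,
where $s>0$ and $\theta$ is in the unit sphere $\Sph^m$. For $q$, the normal
$\nn = - \partial_s$ is an eigenvector of the Hessian. So the last term in
\eqr{e:L} vanishes and
\begin{align}\label{e:Lq}
  L_q = \Delta - \partial_s^2
  = \frac{m}{s} \, \partial_s + \frac{1}{s^2} \, \Delta_\theta + \Delta_y \, .
\end{align}

\begin{Lem}\label{l:liouville}
If $h$ is smooth on $\{ x \ne 0 \}$, $L_q h = 0$, and
$|h| \leq C \, (1+|X|)^\mu$, then
\begin{align}\label{e:h}
  h = P(y) - \frac{|x|^2}{2m} \, \Delta P + K(q) \, ,
\end{align}
where $P$ is a polynomial of degree at most two and $K \in \cK$.
\end{Lem}

\begin{proof}
Let $Y$ be a spherical harmonic of degree $\ell$, so that
$\Delta_\theta Y = - \lambda Y$ with $\lambda = \ell (\ell + m - 1)$. Define $g$ on
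$\RR^k \times (-\infty , 0)$ by
\begin{align}
  g (y,t) = s^{ - \frac{\lambda}{m} } \int_{\Sph^m} h (s \theta , y) \, Y (\theta) \, d\theta \, ,
  \qquad t = - \frac{s^2}{2m} \, .
\end{align}
Since $\frac{m}{s} \, \partial_s = - \partial_t$, \eqr{e:Lq} gives
$\partial_t g = \Delta_y g$. Moreover, $g$ grows polynomially in $y$, locally
uniformly in $t$. By Tychonoff's uniqueness theorem, $g (\cdot , t)$ is the
convolution of $g ( \cdot , -T)$ with the heat kernel whenever $-T < t$. For
$T \geq 1$, we have
\[
  |g ( y , -T)| \leq C \, T^{ - \frac{\lambda}{2m} } \, ( \sqrt{T} + |y| )^\mu \, .
\]
Differentiating the heat kernel $i$ times gives, for fixed $(y,t)$ and all large
$T$,
\begin{align}
  |\nabla_y^i \, g (y,t)| \leq C \, T^{ \frac{1}{2} \left( \mu - \frac{\lambda}{m} - i \right) } \, .
\end{align}
Letting $T \to \infty$, we see that $\nabla_y^i \, g = 0$ whenever
$i + \frac{\lambda}{m} > \mu$. By \eqr{e:mu}, this leaves three cases:
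\begin{itemize}
\item If $\ell \geq 2$, then $\frac{\lambda}{m} \geq 2 + \frac{2}{m}$, so $g = 0$.
\item If $\ell = 1$, then $\frac{\lambda}{m} = 1$, so $\nabla_y^2 \, g = 0$. Thus
$g$ is affine in $y$ and independent of $t$.
\item If $\ell = 0$, then $\nabla_y^3 \, g = 0$. Thus $g = P(y) + t \, \Delta P$
with $P$ of degree at most two.
\end{itemize}
The harmonics of degree one are the linear functions of $\theta$, so they
contribute a function of the form \eqr{e:Kq}. Since the spherical harmonics are
complete, \eqr{e:h} follows. (When $k=0$, each $g$ is constant and the argument is
the same.)
\end{proof}

\subsection{Proof of Proposition \ref{p:blowup}}

We need the interior $L^p$ estimate for parabolic equations; see
\cite[Chapter VII]{Li}. It applies to solutions of
$\partial_t \phi = a^{\alpha \beta} \phi_{\alpha \beta} + b^\alpha \phi_\alpha$ on
a box in $\RR^n \times \RR$, where $a^{\alpha\beta}$ is continuous and uniformly
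elliptic and $b^\alpha$ is bounded. On any compactly contained box, it gives
$\| \phi \|_{W^{2,1}_p} \leq C \sup |\phi|$ for $1 < p< \infty$. The constant
depends only on $n$, $p$, the boxes, the bounds on the coefficients, the
ellipticity, and the modulus of continuity of $a^{\alpha\beta}$.

\begin{proof}[Proof of Proposition \ref{p:blowup}]
Let $L_j$, $\cS_j$, $\rho_j$ and $\sigma_j$ be the objects associated to $u_j$. By
scaling, \eqr{e:loj} holds for $u_j$ on $B_{1/r_j}$, and $\Hess_{u_j}$ is bounded
there independently of $j$. Note that $L_j u_j = -1$ and $\nabla^T u_j = 0$.

\vskip1mm
\emph{Step 1: Convergence off the axis.}
Near a point with $x \ne 0$, let $z = (z^1 , \dots , z^n)$ consist of $y$ and local
coordinates for $\theta$. The maps $(z , u_j)$ converge in $C^2$ to the coordinate
system $(z,q)$, so they are coordinates on a fixed neighborhood for $j$ large. With
$t = u_j$, the chain rule gives
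\begin{align}
  L_j = \langle \nabla^T z^\alpha , \nabla^T z^\beta \rangle \, \partial_\alpha \partial_\beta
  + (L_j z^\alpha) \, \partial_\alpha - \partial_t \, .
\end{align}
The coefficients are continuous and converge uniformly to those of $L_q$, which is
uniformly parabolic there. Hence the $\phi_j$ are locally bounded in $W^{2,1}_p$ in
these coordinates. Take $p > n+2$. Then a subsequence converges on $\{ x \ne 0\}$,
locally uniformly and weakly in $W^{2,1}_p$, to a solution $h$ of $L_q h = 0$. By
parabolic regularity $h$ is smooth, so by Lemma \ref{l:liouville} it is a
polynomial of the form \eqr{e:h}.

\vskip1mm
\emph{Step 2: Convergence across the axis.}
Fix $R > 0$ and a constant $A$ with $|\phi_j - h| \leq A$ on $B_{R+1}$ for all large
$j$. Given $Z \in B_R$ and a choice of sign, set
\begin{align}
  f = \pm (\phi_j - h) - A \, |X - Z|^2 + \Lambda \, \rho_j \, .
\end{align}
We claim that, for a constant $\Lambda>0$ independent of $j$ and $Z$, the function
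$f$ has no local maximum in the interior of $B_{R+1}$.

Off $\cS_j$, the chain rule gives $L_j \rho_j = m / \rho_j$. Since
$\rho_j \leq 4m \, |\nabla u_j|$ and $\rho_j$ is uniformly bounded on $B_{R+1}$,
\eqr{e:L} gives
\[
  |L_j h| + A \, \big| L_j |X-Z|^2 \big| \leq \frac{C'}{\rho_j}
  \quad \text{on } B_{R+1} \setminus \cS_j \, ,
\]
with $C'$ independent of $j$ and $Z$. Taking $\Lambda = C' + 1$ makes $L_j f > 0$.
This excludes a local maximum off $\cS_j$, since $L_j f \leq 0$ at such a point.
Suppose next that $W \in \cS_j$, and let $e \in \RR^{m+1} \times \{0\}$ be a unit
vector. By \eqr{e:loj}, $\rho_j (W) = 0$ and $\rho_j (W \pm \tau e) \geq \tau/2$ for
small $\tau > 0$. The other terms in $f$ are $C^1$, so
\[
  f(W + \tau e) + f (W - \tau e) - 2 f(W) \geq \Lambda \, \tau - o(\tau) > 0
\]
for small $\tau>0$. Thus $W$ is not a local maximum either, and the claim follows.

Given $\delta > 0$, let $\epsilon_j$ be the supremum of $|\phi_j - h|$ on
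$B_{R+1} \cap \{ \rho_j \geq \delta \}$. Since $\rho_j \to |x|$ uniformly on
$B_{R+1}$, Step 1 gives $\epsilon_j \to 0$. Suppose that $\rho_j (Z) < \delta$. By
the claim, the maximum of $f$ on the compact set
$\{ |X - Z| \leq 1 , \ \rho_j \leq \delta \}$ is attained where $|X-Z| = 1$ or where
$\rho_j = \delta$. It is at most $\Lambda \delta$ in the first case, and at most
$\epsilon_j + \Lambda \delta$ in the second. Since
$\pm (\phi_j - h)(Z) \leq f(Z)$, we conclude that
\begin{align}
  \sup_{B_R} |\phi_j - h| \leq \epsilon_j + \Lambda \, \delta \, .
\end{align}
Letting $j \to \infty$ and then $\delta \to 0$ shows that $\phi_j \to h$ uniformly
on $B_R$.

\vskip1mm
\emph{Step 3: The polynomial $P$ vanishes.}
Fix $y \in \RR^k$. For $j$ large, $\phi_j$ vanishes at
$(\sigma_j (y) , y) \in \cS_j$, and $\sigma_j (y) = \sigma (r_j y) / r_j \to 0$. By
Step 2, $P(y) = h(0,y) = 0$. Hence $h = K(q)$.
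\end{proof}

\section{Proving the estimate for the linearized equation}\label{s:estimate}

It remains to prove Theorem \ref{t:decay}. Write $\| f \|_r = \sup_{B_r} |f|$ and
let $V = \{ K(u) \, | \, K \in \cK \}$. This is a finite dimensional space of Jacobi
functions. Its elements vanish to order at most two, in the following uniform
sense.

\begin{Lem}\label{l:doubling}
There are $\bar{r} \in (0,1]$ and $C$ so that
$\| v \|_r \leq C \, (r/s)^2 \, \| v \|_s$ for all $v \in V$ and
$0 < s \leq r \leq \bar{r}$.
\end{Lem}

\begin{proof}
We have the scaling identity
\begin{align}\label{e:scaleK}
  K_{\xi , M} (u) \, (rX) = r^2 \, K_{\xi / r , M} (u_r) \, (X) \, .
\end{align}
By \eqr{e:Kq}, $\| K_{\xi , M} (q) \|_1$ is comparable to $|\xi| + |M|$. Since
$u_r \to q$ in $C^1(B_1)$, so is $\| K_{\xi , M} (u_r) \|_1$, uniformly for small
$r$. Thus $\| K_{\xi , M} (u) \|_r$ is uniformly comparable to
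$r \, |\xi| + r^2 \, |M|$ for small $r$, which gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:decay}]
After rescaling $u$ and $\phi$, we may assume that $\bar{r} = 1$. For $j \geq 0$,
set $r_j = 2^{-j}$, choose $v_j \in V$ minimizing $\| \phi - v_j \|_{r_j}$, and
define
\begin{align}
  N_j = r_j^{-\mu} \, \| \phi - v_j \|_{r_j}
  \quad \text{and} \quad
  E_j = \max_{i \leq j} N_i \, .
\end{align}
For $1 \leq l \leq j$, the triangle inequality gives
$\| v_l - v_{l-1} \|_{r_l} \leq (1 + 2^\mu) \, E_j \, r_l^\mu$. By Lemma
\ref{l:doubling} and since $\mu > 2$, we get for all $i \leq j$ that
\begin{align}\label{e:telescope}
  \| \phi - v_j \|_{r_i}
  \leq N_i \, r_i^\mu + C \, E_j \sum_{l = i+1}^{j} \frac{r_i^2}{r_l^2} \, r_l^\mu
  \leq C \, E_j \, r_i^\mu \, ,
\end{align}
where $C$ does not depend on $i$ or $j$.

We claim that the $E_j$ are bounded. If not, then $N_j = E_j > 0$ for infinitely
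many $j$. For these $j$, define
\begin{align}
  \phi_j (X) = \frac{ (\phi - v_j) (r_j X) }{ \| \phi - v_j \|_{r_j} } \, .
\end{align}
This is a Jacobi function for $u_j = u_{r_j}$ on $B_{1/r_j}$, and
\eqr{e:telescope} gives $|\phi_j| \leq C \, (1 + |X|)^\mu$. By Proposition
\ref{p:blowup}, a subsequence converges uniformly on $B_1$ to $K(q)$ for some
$K \in \cK$. Since also $K(u_j) \to K(q)$ uniformly on $B_1$, we get
$\| \phi_j - K(u_j) \|_1 \to 0$ along this subsequence. On the other hand,
\eqr{e:scaleK} shows that $K(u_j)$ has the form $X \mapsto v (r_j X)$ with
$v \in V$. The minimality of $v_j$ therefore gives
$\| \phi_j - K(u_j) \|_1 \geq 1$. This contradiction proves the claim.

Finally, we use that $\phi = o(|X|^2)$. Minimality gives
$\| \phi - v_j \|_{r_j} \leq \| \phi \|_{r_j}$, so
$\| v_j \|_{r_j} \leq 2 \, \| \phi \|_{r_j}$. By Lemma \ref{l:doubling},
\begin{align}
  \| v_j \|_1 \leq C \, r_j^{-2} \, \| \phi \|_{r_j} \to 0 \, .
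\end{align}
Letting $j \to \infty$ in \eqr{e:telescope} now gives
$\| \phi \|_{r_i} \leq C \, r_i^\mu$ for every $i$. This proves Theorem
\ref{t:decay} and, with it, Theorem \ref{t:main}.
\end{proof}

\begin{Rem}
Dilations give another Jacobi function,
$\phi = \langle X , \nabla u \rangle - 2u$, which is also $o(|X|^2)$. Since
$\partial_r u_r (X) = r^{-3} \, \phi (rX)$, applying Theorem \ref{t:decay} and
integrating in $r$ gives $|u - q| \leq C \, |X|^\mu$. The range \eqr{e:mu} agrees
with the exponents in \cite{SWX} and, for convex flows with $n \geq 2$, with those
in \cite{S} and \cite{HZ}.
\end{Rem}

\end{document}
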